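# Weak compactness in $\ell_2$ by shrinking balls: a short proof of Kreuzer's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kreuzer proved that weak sequential compactness of bounded sets in $\ell_2$ is instance-wise equivalent to $\Pi^0_2$-comprehension over $\mathsf{RCA}_0$. His upper bound passes through the Hilbert cube, weak König's lemma for $\Sigma^0_1$-trees, and a formalized, relativized low basis theorem. We replace all of this by one elementary lemma on shrinking balls, proved by rounding finitely many coordinates. In the other direction we read the comprehension function directly from rational approximations to the cluster point. The proof is self-contained and is carried out in $\mathsf{RCA}_0$.

## 1. The theorem

We use the conventions of [8]. In particular, $\mathsf{RCA}_0$ is conservatively extended by the primitive recursive functions.

Let $V$ be the set of finitely supported rational sequences. A point $x\in\ell_2$ is given by a *name*: a sequence $x[0],x[1],\dots$ in $V$ with $\|x[k]-x[m]\|<2^{-k}$ for $m>k$. Thus $\|x-x[k]\|\le 2^{-k}$. We write $x(j)=\langle x,e_j\rangle$ for the $j$-th coordinate and put
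$$\|x\|_N^2=\sum_{j<N}x(j)^2 .$$
The seminorms $\|\cdot\|_N$ increase with $N$ and are bounded by $\|\cdot\|$.

For a sequence $X=(x_i)$ in $\ell_2$, let $\mathsf{wBW}(X)$ say that some subsequence converges weakly to a point of $\ell_2$. Such a point is a *weak cluster point* of $X$. For $t\colon\mathbb N^3\to\mathbb N$, let $\Pi^0_2\text{-}\mathsf{CA}(t)$ be the statement
$$\exists g\,\forall n\,\bigl(g(n)=0\leftrightarrow\forall k\,\exists s\; t(k,s,n)=0\bigr).$$
We call such a $g$ a *comprehension function* for $t$.

**Theorem** (Kreuzer [8, Theorems 8 and 12]). *There are primitive recursive functionals $T$ and $F$ for which $\mathsf{RCA}_0$ proves the following.*

**(a)** *For every bounded sequence $X$ in $\ell_2$,*
$$\Pi^0_2\text{-}\mathsf{CA}(T(X))\to\mathsf{wBW}(X).$$

**(b)** *For every $t$, the sequence $F(t)$ is bounded in $\ell_2$, and*
$$\mathsf{wBW}(F(t))\to\Pi^0_2\text{-}\mathsf{CA}(t).$$

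*In (a), a fixed algorithm computes a name of a weak cluster point from the comprehension function. In (b), a fixed algorithm computes a comprehension function from any name of a weak cluster point.*

### Previous proofs

Kohlenbach [6, 7] analysed weak compactness in abstract Hilbert spaces. As noted in [8], his proof uses two nested instances of $\Pi^0_1$-comprehension together with weak König's lemma. The exact classification above is Kreuzer's. His proof of (a) has four steps.

1. Transfer the Bolzano–Weierstrass principle from an interval to $[-1,1]^{\mathbb N}$ by way of Cantor space.
2. Obtain a coordinatewise cluster point from a path through a $\Sigma^0_1$-tree, using [9, 11].
3. Make this path low over the first jump by the low basis theorem [4], relativized and formalized in $\mathsf{RCA}_0$.
4. Use monotone convergence and a further jump to turn the coordinates into a point of $\ell_2$.

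The Weihrauch version [8, Remark 14] follows the same route, using [2] and the uniform low basis theorem [1]. I know of no other proof of the classification.

### What is new

The contribution is the proof, chiefly that of (a). It uses none of the four steps above. No trees, Turing jumps or earlier compactness theorems appear. The lemma in Section 2 directly produces a sequence that converges in norm, at a known rate, to a weak cluster point.

For (b) we keep Kreuzer's sequence, with rational weights, and simplify the decoding so that his lemmas on projections are not needed. Section 4 shows that the same argument gives his lower bound for abstract Hilbert spaces without the $\Pi^0_1$-collection assumed in [8, Theorem 10].

Two familiar ideas lie behind the proof of (a). First, one can find a point of a closed set by shrinking balls that meet it. See [3], and see [10] for cluster points in $[0,1]$ relative to $0''$. Second, our choice of a nearly minimal radius plays the role that forcing the jump plays in [4]. No result of these papers is used.

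## 2. Proof of (a)

Let $X=(x_i)$ be bounded. Put $a_i=x_i[i]\in V$, so that $\|a_i-x_i\|\le2^{-i}$. For $v\in V$, $q\in\mathbb Q$ and $N\in\mathbb N$, define
$$G_N(v,q)\;:\Longleftrightarrow\;\exists i\ge N\;\;\|a_i-v\|_N^2<q,$$
$$G(v,q)\;:\Longleftrightarrow\;\forall N\;G_N(v,q).$$
One may think of $G(v,q)$ as a certificate that there is a weak cluster point within distance $\sqrt q$ of $v$. We use only the definition. It shows that $G_M(v,q)$ implies $G_N(v,q)$ for $N\le M$, and that $G(v,q)$ fails for $q\le0$.

One instance of $\Pi^0_2$-comprehension decides both predicates. Explicitly, let $T(X)(k,i,c)=0$ if
$$i\ge N\quad\text{and}\quad\|a_i-v\|_N^2<q,$$
where either $c$ codes the triple $(v,q,N)$, or $c$ codes the pair $(v,q)$ and $N=k$. In all other cases let $T(X)(k,i,c)=1$. This is rational arithmetic, so $T$ is primitive recursive.

Assume $\Pi^0_2\text{-}\mathsf{CA}(T(X))$ and fix a comprehension function $g$. Then $G(v,q)$ and $G_N(v,q)$ are decidable from $g$, uniformly in $v,q,N$.

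**Shrinking Lemma.** *If $G(v,q)$ holds and $\delta>0$ is rational, then there is $w\in V$ with $\|w-v\|^2<q$ and $G(w,2\delta)$.*

*Proof.* Go through $q,\,q-\delta,\,q-2\delta,\dots$ until $G(v,\cdot)$ first fails. This gives $p\le q$ such that $G(v,p)$ holds and $G(v,p-\delta)$ fails. So there is an $N$ with
$$\|a_i-v\|_N^2\ge p-\delta\qquad\text{for all } i\ge N. \tag{1}$$
Choose an integer $L\ge1$ with $N/L^2<\delta$. Let $U$ be the finite set of all $u\in V$ that are supported below $N$, have coordinates in $\frac1L\mathbb Z$, and satisfy $\|u\|^2<q$. We claim that $w=v+u$ works for some $u\in U$.

Suppose not. Since $U$ is finite, there is a single $M\ge N$ such that $G_M(v+u,2\delta)$ fails for every $u\in U$. By $G(v,p)$, there is $i\ge M$ such that $y=a_i-v$ satisfies $\|y\|_M^2<p$.

Round the first $N$ coordinates of $y$ towards zero to multiples of $1/L$, and set the others to zero. Call the result $u$. Then $\|u\|^2\le\|y\|_M^2<q$, so $u\in U$. By the choice of $L$ and by (1),
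$$\|y-u\|_M^2=\|y-u\|_N^2+\bigl(\|y\|_M^2-\|y\|_N^2\bigr)<\delta+\bigl(p-(p-\delta)\bigr)=2\delta .$$
Thus $i$ witnesses $G_M(v+u,2\delta)$, a contradiction. $\square$

**The point.** Since $(a_i)$ is bounded, $G(0,q)$ holds for some $q$. By the lemma, $G(v_0,1)$ holds for some $v_0\in V$. Applying the lemma repeatedly, and always taking the first suitable vector, we compute from $g$ a sequence $(v_n)$ in $V$ with
$$G(v_n,4^{-n})\qquad\text{and}\qquad\|v_{n+1}-v_n\|<2^{-n}.$$
Then $(v_{n+1})_n$ is a name of a point $x$, and $\|x-v_n\|\le 2\cdot2^{-n}$.

**The subsequence.** By $G(v_n,4^{-n})$, there are arbitrarily large $i$ with $\|a_i-v_n\|_n<2^{-n}$. So we can search for indices $i_0<i_1<\cdots$ such that $i_n$ has this property. As $i_n\ge n$,
$$\|x_{i_n}-x\|_n\le\|x_{i_n}-a_{i_n}\|+\|a_{i_n}-v_n\|_n+\|v_n-x\|\le4\cdot2^{-n}.$$
Let $C$ bound all the norms $\|x_i-x\|$. If $y\in\ell_2$ and $z\in V$ is supported below $n$, then Cauchy–Schwarz gives
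$$|\langle y,x_{i_n}-x\rangle|\le C\,\|y-z\|+4\cdot2^{-n}\|z\| .$$
Choosing first $z$ close to $y$ and then $n$ large shows that $(x_{i_n})$ converges weakly to $x$. This proves (a). $\blacksquare$

**Induction used.** Three steps need a comment. All are covered by the basic facts about $\mathsf{RCA}_0$ in [12, §II.3], with $g$ as a parameter.

- The choice of $p$ is the least number principle for a predicate decidable from $g$.
- The choice of $M$ is bounding for the predicate $\neg G_M(v+u,2\delta)$, which is also decidable from $g$. This is why we included $G_N$ in the instance $T(X)$.
- The sequences $(v_n)$ and $(i_n)$ are defined by minimization and primitive recursion. To make the step function for $(v_n)$ total, let it return $0$ at $(n,v)$ when $G(v,4^{-n})$ fails. The invariant $G(v_n,4^{-n})$ then follows by quantifier-free induction.

## 3. Proof of (b)

Given $t$, write $A(n)$ for $\forall k\,\exists s\;t(k,s,n)=0$. Call $k$ a *counterexample for $n$* if $t(k,s,n)\ne0$ for all $s$. By the $\Pi^0_1$ least number principle, which holds in $\mathsf{RCA}_0$, the statement $A(n)$ fails exactly when $n$ has a least counterexample.

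Index the basis vectors and coordinates by pairs, using a primitive recursive bijection. Let $m(n,i)$ be the least $k<i$ with $t(k,s,n)\neq0$ for all $s<i$, and let $m(n,i)=i$ if there is no such $k$. Define $F(t)=(x_i)$ by
$$x_i=\sum_{n<i}2^{-n}e_{n,m(n,i)} .$$
This is primitive recursive in $t$, and $\|x_i\|^2\le4/3$.

Fix $n$ and $k$. If $k$ is the least counterexample for $n$, then $\Sigma^0_1$-bounding shows that $m(n,i)=k$ for all large $i$. Otherwise, either $t(k,s,n)=0$ for some $s$, or there is a counterexample smaller than $k$. In both of these cases $m(n,i)\ne k$ for all large $i$. Hence any weak cluster point $x$ satisfies
$$x(n,k)=\begin{cases}2^{-n}&\text{if $k$ is the least counterexample for $n$,}\\[2pt]0&\text{otherwise.}\end{cases}\tag{2}$$

Given $n$, take $z=x[n+2]$. Each coordinate of $z$ is within $2^{-n-2}$ of the corresponding coordinate of $x$. So by (2),
$$A(n)\iff z(n,k)<2^{-n-1}\ \text{ for all }k .$$
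Since $z$ is a finite list of rationals, the right-hand side is a finite check. It defines a comprehension function for $t$ that is primitive recursive in the name of $x$. This proves (b) and completes the proof of the theorem. $\blacksquare$

## 4. Consequences

**Corollary** ([8, Corollaries 9 and 13]). *A Turing degree $d$ computes a weak cluster point of every computable bounded sequence in $\ell_2$ if and only if $d\ge_T0''$. There is a single computable bounded sequence every weak cluster point of which computes $0''$.*

*Proof.* If $X$ is computable, then so is $T(X)$, and $0''$ computes a comprehension function for it. Now apply (a). For the converse and the last assertion, apply (b) to a primitive recursive $t$ for which $A$ defines the complement of $0''$. $\square$

**Weihrauch reducibility.** In (a), the point $x$ is computed from $g$ alone, with no access to $X$ or to a bound for $X$. In (b), the comprehension function is computed from the name of $x$ alone. So finding a weak cluster point is strongly Weihrauch equivalent to $\Pi^0_2$-comprehension, and hence to the double jump $f\mapsto f''$. This is the degree written $\lim^{(2)}$ in [8, Remark 14].

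**Abstract Hilbert spaces.** Kreuzer [8, Theorem 10] also proves (b) for an abstract Hilbert space with a given orthonormal sequence. He works in the system $\widehat{\mathsf{PA}}{}^\omega{\upharpoonright}[X,\langle\cdot,\cdot\rangle]$, for which see [5], and uses quantifier-free choice and $\Pi^0_1$-collection. The following argument needs only quantifier-free choice for numbers, which also supplies $\Sigma^0_1$-induction and $\Sigma^0_1$-bounding.

Define $x_i$ as in Section 3, let $x$ be a weak cluster point, and put $x(n,k)=\langle x,e_{n,k}\rangle$. The proof of (2) is unchanged. Points now have no names, so we use the approximations
$$u_i=\sum_{n<i}x(n,m(n,i))\,e_{n,m(n,i)} .$$
By (2), the $n$-th coefficient is $0$ or $2^{-n}$. Hence $\|u_i\|^2=\langle x,u_i\rangle=\langle x,x_i\rangle$, and
$$\|x-u_i\|^2=\|x\|^2-\langle x,x_i\rangle .$$
The right-hand side tends to $0$ along the weakly convergent subsequence. So for every $n$ there is an $i$ with $\|x-u_i\|<2^{-n}$. This condition is $\Sigma^0_1$, so quantifier-free choice gives such an $i=i(n)$ as a function of $n$.

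If $k$ is the least counterexample for $n$, then $m(n,i(n))=k$. Otherwise the $(n,k)$-coordinate of $x-u_{i(n)}$ would be $2^{-n}$, contrary to the choice of $i(n)$. Together with (2), this gives
$$A(n)\iff x\bigl(n,m(n,i(n))\bigr)=0 .$$
The real number on the right is $0$ or $2^{-n}$, so one rational approximation decides $A(n)$.
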